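\documentclass[reprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Result #1.} {\it #2}\par\medskip}

\begin{document}
\title{Resonant collisions and decay of mixed solitons in the ($2+1$) dimensional multicomponent long-wave--short-wave system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the mixed (bright-dark) $M$-soliton solution of the (2+1)-dimensional multicomponent long-wave--short-wave resonance interaction (LSRI) system for arbitrary $M$ and arbitrary numbers of bright and dark components. We obtain the necessary and sufficient condition for it to be non-singular, and its asymptotic form with an error estimate that is uniform in space and time. The interaction is governed by one complex number $\nu_j$ per soliton. For solitons in general directions, all $M$ of them survive the collision if and only if those sharing a value of $\nu_j$ have linearly independent polarization vectors. Otherwise the collision is resonant. A smaller, explicitly given number of mixed solitons then appears on either side, together with breathers that have no bright part and are located by a geometric rule. This happens already with two short-wave components. With $m$ bright components there are resonances of $m+1$ solitons of which no smaller set is resonant. We also prove that every non-resonant solution, including the single soliton and the bound states, is nonlinearly unstable against decay into a wider soliton and a breather.
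\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A long wave interacts resonantly with a packet of short waves when its phase velocity equals the group velocity of the packet. This long-wave--short-wave resonance interaction (LSRI) is met in plasmas \cite{yajima}, water waves \cite{benney} and nonlinear optics \cite{kivshar}. The two-dimensional model was derived for a two-layer fluid by Oikawa {\it et al} \cite{oikawa} and extended to two short waves by Ohta {\it et al} \cite{ohta}. The bright solitons of its multicomponent version exchange energy in collisions \cite{kanna09}.

In Ref.~\cite{kvl}, Kanna, Vijayajayanthi and Lakshmanan constructed the mixed (bright-dark) one- and two-soliton solutions of this system. They found that the collision is elastic with one bright component, and that energy exchange needs at least two. They also argued that the position-shift is always finite, so that mixed solitons did not seem to admit soliton resonance. Later, Chen, Feng, Chen and Ma \cite{chen17} obtained the mixed $M$-soliton solution in Gram determinant form, for arbitrary signs of the nonlinearity. Resonant pairs of purely bright solitons, with breather-like arms, were found by Sakkaravarthi {\it et al} \cite{sakk}. Dark solitons \cite{chen15}, the emission of lumps by dark solitons \cite{rao18} and solutions containing arbitrary functions \cite{ustinov} are also known.

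The $M$-soliton formula is therefore available. To our knowledge, however, the wave patterns it contains have not been classified, and the stability of mixed solitons has not been settled. For the Kadomtsev--Petviashvili (KP) II equation such a classification is obtained from the dominant exponentials of the $\tau$-function \cite{biondini,kodama}. The present $\tau$-function has oscillating terms and is closer to that of KP-I. Lester {\it et al} \cite{lester} described networks of lump chains for KP-I, mainly in rank one and through examples, and left a general theory aside. The decay of a KP-I line soliton into another soliton and a chain goes back to Refs.~\cite{zakharov,pelin}.

In the present work we carry out the classification for the mixed $M$-soliton solution, with any number of solitons and components. We give the exact non-singularity condition (Result 1) and a uniform asymptotic description (Result 2). From these we determine all incoming and outgoing waves, in resonant as well as non-resonant collisions (Result 3). In particular, the two-soliton solution of Ref.~\cite{kvl} does admit resonance. We then use the resonance to prove that all non-resonant mixed soliton solutions are unstable (Result 4).

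The paper is arranged as follows. Section \ref{model} presents the model and its $M$-soliton solution. Sections \ref{regular} and \ref{asym} deal with non-singularity and with the asymptotic forms. Collisions are treated in section \ref{coll} and the decay of solitons in section \ref{decay}. Section \ref{concl} concludes.

\section{The Model and its mixed $M$-soliton solution}\label{model}
We consider the LSRI system with $q=m+n$ short waves \cite{kvl},
\begin{subequations}\label{lsri}
\begin{align}
&i\left(S^{(j)}_t+S^{(j)}_y\right)-S^{(j)}_{xx}+LS^{(j)}=0,\qquad j=1,\dots,q,\\
&L_t=2\sum_{j=1}^q|S^{(j)}|^2_x .
\end{align}
\end{subequations}
The first $m\ge1$ components are bright, and we collect them in the column $\bm S=(S^{(1)},\dots,S^{(m)})^T$. The other $n\ge 0$ components have the backgrounds
\[
\psi_l=\rho_l\,e^{i[p_lx+b_ly+(p_l^2-b_l)t]},\qquad l=1,\dots,n,
\]
with real $p_l$ and $b_l$. Suffixes $R$ and $I$ denote real and imaginary parts.

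The soliton $s_j$, $j=1,\dots,M$, is specified by complex numbers $k_j,\omega_j$ and a non-zero polarization vector $\alpha_j\in\mathbb C^m$. We put
\begin{equation}\label{nu}
\eta_j=k_jx-(ik_j^2+\omega_j)y+\omega_jt,\qquad
\nu_j=\sum_{l=1}^n\frac{|\rho_l|^2}{k_j-ip_l}-\omega_j ,
\end{equation}
and assume throughout that
\begin{equation}\label{data}
k_i\ne k_j\ \ (i\neq j),\qquad k_i+k_j^*\ne0,\qquad \nu_i+\nu_j^*\ne0\quad\mbox{for all }i,j .
\end{equation}
Let $\phi=(e^{\eta_1},\dots,e^{\eta_M})^T$. Let $A$ be the $m\times M$ matrix with columns $\alpha_j$, and denote its rows by $a_1,\dots,a_m$. Define the $M\times M$ matrices
\begin{equation}\label{mat}
E_{ij}=\frac{e^{\eta_i+\eta_j^*}}{k_i+k_j^*},\qquad
E^{(l)}_{ij}=-\frac{k_i-ip_l}{k_j^*+ip_l}E_{ij},\qquad
K_{ij}=\frac{\alpha_i^\dagger\alpha_j}{\nu_i^*+\nu_j}.
\end{equation}
The mixed $M$-soliton solution is
\begin{subequations}\label{sol}
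\begin{gather}
S^{(j)}=\frac{g^{(j)}}{f},\qquad S^{(m+l)}=\psi_l\frac{h^{(l)}}{f},\qquad L=-2(\ln f)_{xx},\\
f=\det(\Id+EK),\quad h^{(l)}=\det(\Id+E^{(l)}K),\quad g^{(j)}=\det(\Id+EK+\phi a_j)-f .
\end{gather}
\end{subequations}
For $M=1,2$ this is the solution of Ref.~\cite{kvl}, where $p_l$ is called $m_l$. For general $M$ it is the Gram determinant solution of Ref.~\cite{chen17}. We include a short verification, of the binary Darboux type, to keep the paper self-contained.

Put $W=\Id+EK$, $\Phi=W^{-1}\phi$, $Q_l=\mathrm{diag}(k_j-ip_l)^{-1}$ and $\partial=\partial_t+\partial_y$. We have
\[
E_x=\phi\phi^\dagger,\qquad i\partial\phi=\phi_{xx},\qquad i\partial E=\phi_x\phi^\dagger-\phi\phi_x^\dagger,\qquad E^{(l)}=E-\phi\phi^\dagger Q_l^\dagger .
\]
Hence $u\equiv(\ln f)_x=\phi^\dagger K\Phi$, $\bm S=A\Phi$ and $S^{(m+l)}=\psi_l(1-z_l)$, where $z_l=\phi^\dagger Q_l^\dagger K\Phi$. Differentiation of $W\Phi=\phi$ gives
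\[
W\Phi_{xx}=\phi_{xx}-u\phi_x-(u_x+\phi^\dagger K\Phi_x)\phi,\qquad
W\,i\partial\Phi=\phi_{xx}-u\phi_x+(\phi_x^\dagger K\Phi)\phi .
\]
Subtracting, we get $i\partial\Phi-\Phi_{xx}=2u_x\Phi=-L\Phi$, which is (\ref{lsri}a) for $\bm S$. The row $r_l=\psi_l\phi^\dagger Q_l^\dagger$ obeys $r_{l,x}=\psi_l\phi^\dagger$ and $i\partial r_l-r_{l,xx}=-2\psi_l\phi_x^\dagger$. Therefore $(i\partial-\partial_x^2+L)(\psi_l-r_lK\Phi)=(L+2u_x)\psi_l=0$, which is (\ref{lsri}a) for the dark components.

Next let $\Omega=\mathrm{diag}(\omega_j)$. Using $E_t=\Omega E+E\Omega^\dagger$, $Q_l\phi\phi^\dagger Q_l^\dagger=Q_lE+EQ_l^\dagger$ and $\phi=\Phi+EK\Phi$, we find
\[
u_t=\Phi^\dagger(\Omega^\dagger K+K\Omega)\Phi,\qquad
|1-z_l|^2=1-\Phi^\dagger(Q_l^\dagger K+KQ_l)\Phi .
\]
With $N=\mathrm{diag}(\nu_j)=\sum_l|\rho_l|^2Q_l-\Omega$, the definition of $K$ reads
\begin{equation}\label{lyap}
N^\dagger K+KN=A^\dagger A .
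\end{equation}
The last three identities give $\sum_j|S^{(j)}|^2=\sum_l|\rho_l|^2-u_t$. The $x$-derivative of this relation is (\ref{lsri}b).

\section{Non-singular solutions}\label{regular}
A zero of $f$ as a function of $x$ is a double pole of $L$, so we call the solution non-singular when $f$ has no real zero.

The solitons sharing one value of $\nu_j$ will be called a \emph{group}. A set $X$ of indices is \emph{independent} if, within each group, the vectors $\alpha_j$ with $j\in X$ are linearly independent. The empty set is independent. We write
\[
w_j=\eta_{jR},\qquad w(X)=\sum_{j\in X}w_j,\qquad \bar w=\max_{X\ {\rm independent}}w(X),
\]
and denote by $K_{XY}$ the submatrix with rows $X$ and columns $Y$.

\result{1}{The solution (\ref{sol}) is non-singular if and only if
\begin{equation}\label{reg}
k_{jR}\,\nu_{jR}>0,\qquad j=1,\dots,M .
\end{equation}
If (\ref{reg}) fails, $f$ vanishes somewhere on every line parallel to the $x$ axis. If it holds, then $\det K_{XX}\neq0$ exactly for the independent sets $X$, and there are constants $C_1,C_2>0$ such that
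\begin{equation}\label{bound}
C_1e^{2\bar w}\le f\le C_2e^{2\bar w}\qquad\mbox{for all }(x,y,t).
\end{equation}}

Thus the off-diagonal inequalities imposed on the two-soliton solution in Ref.~\cite{kvl} are not needed.

Let $J=\mathrm{diag}(\mathrm{sgn}\,k_{jR})$, and label by $+$ and $-$ the corresponding blocks of any matrix. We first show, for an arbitrary Hermitian $K$, that $f$ has no zero if and only if
\begin{equation}\label{JK}
JK+KJ=2\left[K_{++}\oplus(-K_{--})\right]\ge0 .
\end{equation}
Block-definiteness conditions of this kind are known for soliton potentials of the time-dependent Schr\"odinger equation \cite{dmkm,bppp}. Here we need the semidefinite borderline, where the resonances lie, and the estimate (\ref{bound}).

Write $E=D\Gamma D^\dagger$, with $D=\mathrm{diag}(e^{\eta_j})$ and $\Gamma_{ij}=1/(k_i+k_j^*)$. The blocks $\Gamma_{++}$ and $-\Gamma_{--}$ are Gram matrices of distinct decaying exponentials on a half-line. Hence $J\Gamma+\Gamma J>0$, the matrix $\Gamma$ is invertible, and
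\begin{equation}\label{JG}
J\Gamma^{-1}+\Gamma^{-1}J=\Gamma^{-1}(J\Gamma+\Gamma J)\Gamma^{-1}>0 .
\end{equation}
Also $f=\det\Gamma\,\det H$, where $H=\Gamma^{-1}+D^\dagger KD$ is Hermitian.

\subsection{Necessity}
Let $M_\pm$ be the sizes of the two blocks, and fix $y$ and $t$. Suppose that $v^\dagger Kv<0$ for some $v$ supported in the $+$ block. Consider the vectors $\chi=cD^{-1}v+v'$, with $c\in\mathbb C$ and $v'$ supported in the $-$ block. As $x\to+\infty$ we have $D^{-1}v\to0$ and $Dv'\to0$, so that
\[
\chi^\dagger H\chi\to|c|^2v^\dagger Kv+v'^\dagger\Gamma^{-1}v' .
\]
By (\ref{JG}) the limit is a negative definite form in $(c,v')$. So $H$ has at least $M_-+1$ negative eigenvalues for large $x$.

As $x\to-\infty$, the block $H_{++}$ tends to $(\Gamma^{-1})_{++}>0$, and $H$ has at least $M_+$ positive eigenvalues. Since $M_++M_-=M$, some eigenvalue passes through zero in between, and $f$ vanishes there. If instead $K_{--}\le0$ fails, the same argument applies with the signs and the two ends interchanged.

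\subsection{Sufficiency}
Assume (\ref{JK}), and put $T=D^\dagger JKD$ and $B=J\Gamma^{-1}$. Then $T+T^\dagger\ge0$, while $B+B^\dagger\ge2c\,\Id$ with a constant $c>0$. Therefore $\|(\Id+T)^{-1}\|\le1$ and $\|(B+T)^{-1}\|\le1/c$ at every point. It follows that the matrix
\[
(B+T)(\Id+T)^{-1}=\Id+(B-\Id)(\Id+T)^{-1}
\]
and its inverse $\Id+(\Id-B)(B+T)^{-1}$ are uniformly bounded. So $|f|=|\det\Gamma|\,|\det(B+T)|$ lies between two positive constant multiples of the modulus of
\begin{equation}\label{diag}
\det(\Id+T)=\sum_X\det(JK)_{XX}\;e^{2w(X)} .
\end{equation}
Every coefficient in this sum is non-negative. Indeed, the function
\[
\det[\epsilon\Id+(JK)_{XX}]=\det J_{XX}\det(\epsilon J_{XX}+K_{XX})
\]
is real for real $\epsilon$. It has no zero for $\epsilon>0$ by (\ref{JK}), and it is positive for large $\epsilon$. The empty set contributes $1$ to (\ref{diag}), so $f\ne0$. The same holds with $sK$ in place of $K$ for $0\le s\le1$, and hence $f>0$.

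Now take $K$ from (\ref{mat}). Since $K_{jj}=|\alpha_j|^2/2\nu_{jR}$, condition (\ref{JK}) implies (\ref{reg}). Conversely, under (\ref{reg}),
\begin{equation}\label{gram}
\tfrac12v^\dagger(JK+KJ)v=\int_0^\infty\Big|\sum_{k_{jR}>0}v_j\alpha_je^{-\nu_js}\Big|^2ds
+\int_0^\infty\Big|\sum_{k_{jR}<0}v_j\alpha_je^{\nu_js}\Big|^2ds\ge0 .
\end{equation}

It remains to identify the non-zero terms of (\ref{diag}). If $v$ is supported in $X$ and $K_{XX}v=0$, the left side of (\ref{gram}) vanishes. Distinct exponentials are linearly independent, so $\sum v_j\alpha_j=0$ within each group. For independent $X$ this forces $v=0$. If $X$ is dependent, there is a non-zero $v$ supported in $X$ and in a single group with
\begin{equation}\label{ker}
Av=0,\qquad\mbox{and hence}\qquad Kv=0 .
\end{equation}
Thus precisely the independent sets occur in (\ref{diag}), and (\ref{bound}) follows. This completes the proof of Result 1.

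We remark that (\ref{JK}) also settles the case of arbitrary real coefficients $c_j$ multiplying $|S^{(j)}|^2$ in (\ref{lsri}b), as considered in Ref.~\cite{chen17}. One only has to replace $\alpha_i^\dagger\alpha_j$ by $\alpha_i^\dagger\mathrm{diag}(c_1,\dots,c_m)\alpha_j$ in $K$, and $|\rho_l|^2$ by $c_{m+l}|\rho_l|^2$ in $\nu_j$. In what follows we keep $c_j=1$ and assume (\ref{reg}).

\section{Asymptotic forms of the solution}\label{asym}
By the Cauchy--Binet formula,
\begin{equation}\label{CB}
f=\sum_{|X|=|Y|}\det E_{XY}\det K_{YX},\qquad
g^{(j)}=\sum_{|X|=|Y|+1}\det\left(E_{XY}\ \ \phi_X\right)\det\begin{pmatrix}K_{YX}\\ (a_j)_X\end{pmatrix},
\end{equation}
and $h^{(l)}$ is given by the first sum with $E^{(l)}$ in place of $E$. By (\ref{ker}) and $K=K^\dagger$, only independent $X$ and $Y$ contribute. Each term is a single exponential whose modulus is a constant times $e^{w(X)+w(Y)}$. Together with (\ref{bound}), this shows that all fields and their derivatives are bounded.

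It also gives the following \emph{truncation rule}. Suppose that, at a given point, every independent set outside a family $\mathcal F$ has $w(X)\le\bar w-\delta$. Keeping only the terms with $X,Y\in\mathcal F$ changes $f$, $g^{(j)}$, $h^{(l)}$ and their derivatives by $O(e^{2\bar w-\delta})$. For large $\delta$ the fields and their derivatives therefore change by $O(e^{-\delta})$, with constants that do not depend on the point.

\subsection{Dressed polarization vectors}
For independent $X$ and $j\notin X$, define
\begin{equation}\label{dress}
\alpha_j^X=\Big(\prod_{a\in X}\frac{k_j-k_a}{k_j+k_a^*}\Big)\left(\alpha_j-A_XK_{XX}^{-1}K_{Xj}\right),\qquad
\tau_l(X)=\prod_{a\in X}\tau_{la},\qquad \tau_{la}=-\frac{k_a-ip_l}{k_a^*+ip_l},
\end{equation}
where $A_X$ consists of the columns $\alpha_a$, $a\in X$. Note that $|\tau_{la}|=1$.

Consider the terms of $f$, $g^{(j)}$ and $h^{(l)}$ in which both index sets contain $X$. We claim that they add up to
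\begin{equation}\label{red}
\det E_{XX}\det K_{XX}\times\left(f',\ g'^{(j)},\ \tau_l(X)h'^{(l)}\right),
\end{equation}
where the primed functions are those of (\ref{sol}) for the solitons outside $X$, with $\alpha_j$ replaced by $\alpha_j^X$.

For $X=\{a\}$, put $\beta_j=(k_j-k_a)/(k_j+k_a^*)$ and $\alpha_j'=\alpha_j-\alpha_aK_{aj}/K_{aa}$. Direct substitution gives
\[
E_{ij}-\frac{E_{ia}E_{aj}}{E_{aa}}=\beta_i\beta_j^*E_{ij},\qquad
\phi_i-\frac{E_{ia}\phi_a}{E_{aa}}=\beta_i\phi_i,\qquad
K_{ij}-\frac{K_{ia}K_{aj}}{K_{aa}}=\frac{\alpha_i'^\dagger\alpha_j'}{\nu_i^*+\nu_j}.
\]
A minor containing row and column $a$ equals, up to a sign, the pivot times a minor of these Schur complements. The signs cancel between the two factors in (\ref{CB}), and the factors $\beta_j$ can be absorbed into $\alpha_j'$. The minors of $E^{(l)}$ differ from those of $E$ only by the row and column factors in (\ref{mat}), which supply $\tau_{la}$. This proves (\ref{red}) for one index.

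Eliminating the indices of $X$ one at a time gives the Schur complement with respect to the whole block, and so proves (\ref{red}) in general. It also gives the recursion
\begin{equation}\label{rec}
\alpha_j^{X\cup a}=\frac{k_j-k_a}{k_j+k_a^*}\left[\Id-\frac{\nu_a+\nu_a^*}{\nu_j+\nu_a^*}\,e_ae_a^\dagger\right]\alpha_j^X,\qquad e_a=\frac{\alpha_a^X}{|\alpha_a^X|}.
\end{equation}
Finally, $|\alpha_j^X|^2$ is a non-zero multiple of $\det K_{X\cup j,X\cup j}$. Hence $\alpha_j^X\neq0$ exactly when $X\cup j$ is independent.

\subsection{The three elementary waves}
With the help of (\ref{red}) we can evaluate the truncated solution for three kinds of families $\mathcal F$.

{\it (i) Background, $\mathcal F=\{X\}$.} Here $\bm S=0$, $L=0$ and $S^{(m+l)}=\psi_l\tau_l(X)$.

{\it (ii) Mixed soliton, $\mathcal F=\{X,X\cup j\}$.} The truncation is the one-soliton solution with polarization $\alpha_j^X$,
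\begin{subequations}\label{one}
\begin{align}
\bm S&=\sqrt{k_{jR}\nu_{jR}}\;\frac{\alpha_j^X}{|\alpha_j^X|}\,e^{i\eta_{jI}}\sech\xi,\qquad
\xi=w_j+\ln\frac{|\alpha_j^X|}{2\sqrt{k_{jR}\nu_{jR}}},\\
S^{(m+l)}&=\tfrac12\psi_l\tau_l(X)\left[\tau_{lj}+1+(\tau_{lj}-1)\tanh\xi\right],\qquad
L=-2k_{jR}^2\sech^2\xi .
\end{align}
\end{subequations}
Its bright power is $\int|\bm S|^2dx=2|\nu_{jR}|$, which gives the physical meaning of $\nu_{jR}$.

{\it (iii) Breather, $\mathcal F=\{X\cup i,X\cup j\}$, with $X\cup\{i,j\}$ dependent.} The $2\times2$ matrix $K$ built from $\alpha_i^X$ and $\alpha_j^X$ is singular. By Result 1, $\nu_i=\nu_j$, and $\alpha_i^X=d_ie$, $\alpha_j^X=d_je$ with a common unit vector $e$ and non-zero numbers $d_i,d_j$. The two sets in $\mathcal F$ have the same size, so no term of $g^{(1)},\dots,g^{(m)}$ survives. With $a,b$ running over $\{i,j\}$, we obtain
\begin{subequations}\label{br}
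\begin{gather}
\bm S=0,\qquad S^{(m+l)}=\psi_l\tau_l(X)\frac{\sum d_ad_b^*E^{(l)}_{ab}}{\sum d_ad_b^*E_{ab}},\qquad
L=-2\,\partial_x^2\ln(\cosh\xi+\mu\cos\vartheta),\\
\xi=w_i-w_j+\frac12\ln\frac{|d_i|^2k_{jR}}{|d_j|^2k_{iR}},\qquad
\vartheta=\eta_{iI}-\eta_{jI}+\arg\frac{k_{iR}d_id_j^*}{k_i+k_j^*},\qquad
\mu=\frac{2\sqrt{k_{iR}k_{jR}}}{|k_i+k_j^*|}.
\end{gather}
\end{subequations}
Here $\mu<1$, because $|k_i+k_j^*|^2-4k_{iR}k_{jR}=|k_i-k_j|^2$. The long wave has the form of a KP-I lump chain \cite{lester}, concentrated along $\xi=0$. It has no bright part.

\subsection{Selection of the dominant terms}
We call $w_j$, and $w_i-w_j$ for distinct $i,j$ in the same group, the \emph{critical functions}. They are linear in $(x,y,t)$.

\result{2}{Let $\delta$ be sufficiently large. At every point $(x,y,t)$ where at most one critical function has modulus $\le\delta$, the solution agrees with a background, a mixed soliton (\ref{one}) or a breather (\ref{br}) up to $O(e^{-\delta})$. The same holds for each derivative, and the constants do not depend on the point.}

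The independent sets form a matroid, and the proof is a quantitative form of the greedy algorithm \cite{edmonds}. Both independence and $w(X)$ split over the groups, so we may work within one group.

Let $U_s=\{j:w_j>s\}$, and let $r(U_s)$ be the dimension of the span of the corresponding $\alpha_j$. Every independent $Y$ satisfies $|Y\cap U_s|\le r(U_s)$. Now scan the indices with $w_j>0$ in decreasing order of $w_j$, and keep each one whose vector is not in the span of the earlier ones. This \emph{greedy set} attains equality for all $s>0$. Since $w(Y)=\int_0^\infty|Y\cap U_s|\,ds-\sum_{j\in Y,\,w_j<0}|w_j|$, it is a maximizer, and
\begin{equation}\label{gap}
\bar w-w(Y)=\int_0^\infty\big[r(U_s)-|Y\cap U_s|\big]\,ds+\sum_{j\in Y,\ w_j<0}|w_j| .
\end{equation}

The integrand is a non-negative integer. If $\bar w-w(Y)<\delta$, then $Y$ must therefore satisfy two constraints. It contains no index with $w_j<-\delta$. It also has $|Y\cap U_s|=r(U_s)$ on every interval of $s>0$, longer than $\delta$, on which $U_s$ is constant. Let $\mathcal F$ be the family of independent sets that satisfy these constraints. There are three cases.
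\begin{itemize}
\item If no critical function is small, the constraints decide the membership of every index. This is case (i).
\item If only $w_j$ is small, they decide it for all indices except $j$, giving a set $X$. We have case (ii) if $X\cup j$ is independent, and case (i) otherwise.
\item If only $w_i-w_j$ is small, they decide it for all indices except $i$ and $j$, and they fix $|Y\cap\{i,j\}|$. We have case (i), unless this number is one and both $X\cup i$ and $X\cup j$ are independent. Then $X\cup\{i,j\}$ is dependent, since it exceeds $r(U_s)$ for $s$ just below $w_i$ and $w_j$. This is case (iii).
\end{itemize}
The truncation rule now gives Result 2.

\section{Soliton Interaction}\label{coll}
We study the collision in the $x$-$y$ plane at fixed $t$, and refer to $y\to-\infty$ and $y\to+\infty$ as before and after collision. Write
\begin{equation}\label{slope}
w_j=\bm P_j\cdot(x,y)+\omega_{jR}t,\qquad \bm P_j=k_{jR}(1,\sigma_j),\qquad \sigma_j=2k_{jI}-\frac{\omega_{jR}}{k_{jR}} .
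\end{equation}
In this section we assume \emph{general directions}: the vectors $\bm P_j$, and $\bm P_i-\bm P_j$ for pairs within a group, are non-zero and pairwise non-parallel. At a large distance $R$ from the origin, all critical functions but at most one then exceed a constant times $R$ in modulus. By Result 2, the far field consists of finitely many arms separated by backgrounds, with an error exponentially small in $R$.

Let $r$ be the sum over the groups of the dimension spanned by their polarization vectors. By Result 1 and (\ref{ker}), $r=\mathrm{rank}\,K$. We call the solution \emph{resonant} if $r<M$.

\result{3}{For general directions, the arms are exactly the following.

(a) Let $U_j^\pm=\{a:\pm k_{aR}(\sigma_a-\sigma_j)>0\}$. The soliton $s_j$ is present at $y\to\pm\infty$ if and only if $\alpha_j$ is not in the span of those $\alpha_a$, $a\in U_j^\pm$, that belong to its group.

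(b) For $i,j$ in one group, define $\bm d$ by $\bm P_i\cdot\bm d=\bm P_j\cdot\bm d=1$. Let $V$ be the span of the vectors $\alpha_a$ of that group with $\bm P_a\cdot\bm d>1$. A breather $[i,j]$ extends in the direction $\bm d$ if and only if $V+\mathbb C\alpha_i=V+\mathbb C\alpha_j\neq V$.

The arms have the forms (\ref{one}) and (\ref{br}). The set $X$ is the greedy set in the direction of the arm, with the indices of the arm left out. There are exactly $r$ mixed solitons before collision and exactly $r$ after it. At least one breather is present if and only if the solution is resonant.}

Along a ray of direction $\bm d$, the large weights $w_a$ are ordered like the numbers $\bm P_a\cdot\bm d$. On the crest of $s_j$ we have $w_a=k_{aR}(\sigma_a-\sigma_j)y+O(1)$. The greedy set there spans, in each group, the same space as $U_j^\pm$. So the condition that $X\cup j$ be independent is the one stated in (a).

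For (b), an arm requires $w_i\simeq w_j>0$, which selects the direction $\bm d$. The number $|Y\cap\{i,j\}|$ is the increase of dimension when $\alpha_i$ and $\alpha_j$ are adjoined to $V$. Case (iii) occurs when this increase is one and neither vector lies in $V$, as stated.

Within a group all $k_{aR}$ have the same sign, by (\ref{reg}). So the members of $U_j^\pm$ in the group of $j$ are the predecessors of $j$ when the group is ordered by increasing or by decreasing $\sigma$. In any ordered list of vectors, the number of those outside the span of their predecessors is the dimension of the whole span. This gives $r$ solitons on each side. It also shows that each group carries the same bright power before and after collision.

If $r=M$, no set is dependent and there is no breather. Conversely, suppose that some group has dependent vectors but no breather. Rotate $\bm d$ and follow the greedy set of this group. An index $j$ can enter or leave it only when $\bm P_j\cdot\bm d=0$. So $j$ is either always or never present while $\bm P_j\cdot\bm d>0$. Near one of the directions $\pm(1,0)$ all weights of the group are positive, so the indices that do occur form a basis $Z$ of its span.

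Take $j\notin Z$ in the group, and an index $a\in Z$ that occurs in the expansion of $\alpha_j$ in this basis. Since $\bm P_a$ and $\bm P_j$ are not parallel, there is an open set of directions with $\bm P_j\cdot\bm d>0>\bm P_a\cdot\bm d$. There the greedy set lies in $Z\setminus\{a\}$, yet its vectors must span $\alpha_j$. This contradiction completes the proof of Result 3.

In a non-resonant collision, $X=U_j^\mp$ before and after collision, respectively. So (\ref{dress}) gives in closed form the polarizations, the dark phases, and the shift $\ln(|\alpha_j^{U_j^+}|/|\alpha_j^{U_j^-}|)$ of $\xi$. By (\ref{rec}) these are built from pair collisions, in any order. Each pair contributes the factor
\begin{equation}\label{shift}
\frac{|\alpha_j^{X\cup a}|^2}{|\alpha_j^X|^2}=\left|\frac{k_j-k_a}{k_j+k_a^*}\right|^2\left[1-\frac{4\nu_{aR}\nu_{jR}}{|\nu_j+\nu_a^*|^2}\,|e_a^\dagger e_j|^2\right],\qquad e_j=\frac{\alpha_j^X}{|\alpha_j^X|}.
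\end{equation}
The bracket in (\ref{rec}) is the polarization map of the Manakov system \cite{manakov}, whose factorization is well known \cite{tsuchida,caudrelier}. Its spectral parameter here is $\nu_j$, which can be chosen independently of $k_j$. This freedom is what allows the factor (\ref{shift}) to vanish for $k_j\neq k_a$.

\subsection{Two short-wave components case ($m=1$, $n=1$)}
With one bright component, a solution is resonant exactly when two of the $\nu_j$ coincide. For $M=2$ the condition is
\begin{equation}\label{res}
(k_1-k_2)|\rho_1|^2+(\omega_1-\omega_2)(k_1-ip_1)(k_2-ip_1)=0 .
\end{equation}
The left side is a factor of the numerator in the position-shift of Ref.~\cite{kvl}, where it was taken to be non-zero. It can in fact vanish for any admissible $k_1,k_2$ with real parts of the same sign, without violating (\ref{reg}).

For example, let $\rho_1=1$, $p_1=0$, $k_1=1$, $k_2=2$, $\omega_1=0$, $\omega_2=-1/2$ and $\alpha_1=\alpha_2=\sqrt2$. Then $\nu_1=\nu_2=1$, and
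\[
f=1+\tfrac12e^{2w_1}+\tfrac14e^{2w_2}+\tfrac23e^{w_1+w_2}\cos3y,\qquad w_1=x,\quad w_2=2x+\tfrac12(y-t).
\]
Before collision there are the soliton $s_1$, of bright amplitude $1$, and a breather in the direction $(1,-2)$. After collision there is only $s_2$, of bright amplitude $\sqrt2$. The collision is thus inelastic in the bright, dark and long-wave components alike, although there is only one bright component.

\subsection{Three short-wave components case}
The (1b-2d) case, with one bright and two dark parts, has $m=1$ and behaves as above. In the (2b-1d) case, $m=2$, two further effects appear. We take $k_{jR}>0$ and label the solitons by increasing $\sigma_j$.

First, let $M=2$ and $\nu_1=\nu_2$, with $\alpha_1$ and $\alpha_2$ not parallel. The bracket in (\ref{rec}) is now an orthogonal projection. Up to scalar factors, the polarizations of $(s_1,s_2)$ are $(\alpha_1,\alpha_1^\perp)$ before collision and $(\alpha_2^\perp,\alpha_2)$ after it. The solitons are orthogonally polarized on both sides. Nevertheless each transfers the fraction $|\alpha_1^\dagger\alpha_2|^2/(|\alpha_1|^2|\alpha_2|^2)$ of its power to the other polarization, and this fraction can be arbitrarily close to one.

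Second, let $M=3$ and $\nu_1=\nu_2=\nu_3$, with no two of the $\alpha_j$ parallel. None of the three two-soliton solutions formed from these data is resonant, but $r=2$. The solitons $s_1,s_2$ are present before collision and $s_2,s_3$ after it. There are two breathers, $[1,2]$ and $[2,3]$, if $\bm P_2$ lies inside the triangle with vertices $0,\bm P_1,\bm P_3$. Otherwise there is the single breather $[1,3]$.

\subsection{Arbitrary number of components}
Consider one group of $M>m$ solitons with $k_{jR}>0$, such that any $m$ of the polarization vectors are linearly independent. The smallest resonant subsets then have $m+1$ members. By Result 3 there are $m$ mixed solitons on each side. The breather $[i,j]$ occurs if and only if the line through $\bm P_i$ and $\bm P_j$ separates exactly $m-1$ of the points $\bm P_a$ from the origin.

Every configuration of points in the right half-plane can be realized. Indeed, (\ref{nu}) and (\ref{slope}) give
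\begin{equation}\label{sig}
\sigma_j=2k_{jI}-\sum_{l=1}^n\frac{|\rho_l|^2}{|k_j-ip_l|^2}+\frac{\nu_{jR}}{k_{jR}},
\end{equation}
which takes all real values as $k_{jI}$ varies with $k_{jR}$ and $\nu_j$ fixed.

Counting breathers is therefore the $k$-set problem of discrete geometry. Let $\mathcal N$ be the largest possible number of oriented lines, through two of $M$ points in general position, that have exactly $m-1$ points on their left. This is also the largest number of $m$-point subsets that can be cut off by a line. There are at most $\mathcal N$ breathers.

Conversely, take an extremal configuration. Rotate it so that, for at least half of these lines, the side with $m-1$ points contains the far positive $x$ axis. Then translate it far to the right and perturb it to general directions. This gives at least $\mathcal N/2$ breathers.

For $M\ge2m$ it is known that $\mathcal N=O(Mm^{1/3})$ \cite{dey}, and that $\mathcal N\ge c'Me^{c\sqrt{\ln m}}$ with absolute constants $c,c'>0$ \cite{toth}. Any sharper estimate of $\mathcal N$ carries over in the same way. In particular, for $M=2m$ the number of breathers can grow faster than linearly in the number of solitons.

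\section{Decay of solitons and bound states}\label{decay}
When two resonant solitons have parallel crests, the resonance unfolds in time. We now show that this makes mixed solitons unstable, by the mechanism known for KP-I \cite{zakharov,pelin}. General directions are not assumed here, so bound states are included.

\result{4}{Let $(S,L)$ be a non-singular, non-resonant mixed $M$-soliton solution, $M\ge1$, and choose one of its solitons $s_j$. There are a non-singular solution $(\tilde S,\tilde L)$ of (\ref{lsri}) and a rate $\gamma>0$, as close to $|\nu_{jR}|$ as we please, with the following properties.

(a) As $t\to-\infty$, the differences $\tilde S-S$ and $\tilde L-L$ and each of their derivatives are $O(e^{\gamma t})$, uniformly in $(x,y)$.

(b) There are $\epsilon_0>0$ and $t_0$ such that $\sup_{x,y}|\tilde L-L'|\ge\epsilon_0$ for all $t\ge t_0$. Here $L'$ is the long wave of any non-singular solution (\ref{sol}) with the wave numbers $k_1,\dots,k_M$.}

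Thus arbitrarily small smooth perturbations grow to a fixed size. They cannot be absorbed into translations, or into changes of the $\alpha_j$ and $\omega_j$. In the proof we take $j=1$.

\subsection{A reflection of the parameters}
We first show that one may assume $k_{1R}<0$. Since $K$ is invertible, we can define
\[
\hat\phi=E^{-1}\phi,\quad \hat E=-E^{-1},\quad \hat A=AK^{-1},\quad \hat K=-K^{-1},\quad \hat k_j=-k_j^*,\quad\hat\omega_j=-\omega_j^* .
\]
Then $\hat\nu_j=-\nu_j^*$, and $\hat\phi_j$ is a constant multiple of $e^{-\eta_j^*}=e^{\hat\eta_j}$.

Multiply $\mathrm{diag}(k_j)E+E\,\mathrm{diag}(k_j^*)=\phi\phi^\dagger$ on both sides by $E^{-1}$, and (\ref{lyap}) on both sides by $K^{-1}$. We find
\[
\hat E_{ij}=\frac{\hat\phi_i\hat\phi_j^*}{\hat k_i+\hat k_j^*},\qquad
\hat K_{ij}=\frac{\hat\alpha_i^\dagger\hat\alpha_j}{\hat\nu_i^*+\hat\nu_j}.
\]
All principal minors of $E$ and $K$ are non-zero, so the diagonal entries of $\hat E$ and $\hat K$ are non-zero. Hence no $\hat\phi_j$ or $\hat\alpha_j$ vanishes. After the constants in $\hat\phi_j$ are absorbed into $\hat\alpha_j$, the new data are of the form (\ref{mat}). They are non-resonant and satisfy (\ref{data}) and (\ref{reg}).

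Moreover, $\hat A(\Id+\hat E\hat K)^{-1}\hat\phi=A\Phi$ and $\hat E^{(l)}=-(E^{(l)})^{-1}$, so that
\[
\hat f=\frac{f}{\det E\det K},\qquad \frac{\hat h^{(l)}}{\hat f}=\frac{h^{(l)}}{f}\prod_{a=1}^M\tau_{la}^{-1}.
\]
As $\det E$ is the exponential of a linear function times a constant, $L$ is unchanged. The reflected data therefore give the same solution, after a constant change of the phases of the $\rho_l$. So let $k_{1R}<0$, and hence $\nu_{1R}<0$.

\subsection{The perturbed solution}
We add a soliton $s_0$ with $\nu_0=\nu_1$, $\alpha_0=\alpha_1$ and $k_{0R}=\theta k_{1R}$, where $\theta>0$ is small. Equation (\ref{nu}) then fixes $\omega_0$. We choose $k_{0I}$ so that $\sigma_0=\sigma_1$.

To see that this is possible, put $\lambda=\frac12(\sigma_1-\nu_{1R}/k_{0R})$, which tends to $-\infty$ as $\theta\to0$. For small $\theta$ and $\lambda\le k_{0I}\le\lambda+1$, the sum over $l$ in (\ref{sig}) lies in $[0,1)$. So $\sigma_0-\sigma_1$ is non-positive at the left end of this interval and positive at the right end, and it has a zero there.

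For small $\theta$ we have $k_{0I}\ne k_{jI}$ for all $j\ge1$, so (\ref{data}) and (\ref{reg}) hold for the $M+1$ solitons. Let $(\tilde S,\tilde L)$ be the resulting solution. Its independent sets are those that do not contain both $0$ and $1$. From (\ref{slope}),
\begin{equation}\label{gam}
w_0=\theta w_1+\gamma t,\qquad \gamma=2k_{0R}(k_{0I}-k_{1I})=|\nu_{1R}|+O(\theta).
\end{equation}

For any $X$ containing neither $0$ nor $1$,
\[
w(X\cup0)=(1-\theta)\,w(X)+\theta\,w(X\cup1)+\gamma t\le\bar w+\gamma t .
\]
For $t<0$ the truncation rule therefore applies on the whole plane, with $\delta=\gamma|t|$ and with $\mathcal F$ the family of sets not containing $0$. The truncated solution is $(S,L)$. This proves (a).

\subsection{Departure from the $M$-soliton family}
Let $\Lambda$ be the finite set of numbers $\sum_{i\in X}k_i+\sum_{j\in Y}k_j^*$, formed from the original wave numbers. Put $\kappa=|k_{0R}|$, and take $\theta$ so small that $2\kappa$ is not a difference of two elements of $\Lambda$.

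Follow the point on $w_0=0$ with $y=t^2$, as $t\to+\infty$. There
\[
w_j=k_{jR}\left[(\sigma_j-\sigma_1)(t^2-t)+2(k_{jI}-k_{0I})t\right].
\]
So $|w_j|\to\infty$ for every $j\ge1$, and $w_1=-\gamma t/\theta\to-\infty$. Let $X=\{j\ge1:w_j>0\}$, which is eventually fixed and does not contain $1$. Every independent set other than $X$ and $X\cup0$ falls short of $\bar w$ by at least $\min_{j\ge1}|w_j|$. By the truncation rule and (\ref{one}), there are centres $x_t$ such that
\begin{equation}\label{lim}
\tilde L(x_t+x,t^2,t)\to-2\kappa^2\sech^2\kappa x,\qquad\mbox{uniformly for }|x|\le1 .
\end{equation}

Suppose that (b) fails. Then, along a sequence of times tending to infinity, the long waves $L'$ of certain $M$-soliton solutions have the same limit (\ref{lim}). By (\ref{CB}), the corresponding functions $x\mapsto f(x_t+x,t^2,t)$ lie in the finite-dimensional space spanned by the $e^{zx}$, $z\in\Lambda$. After normalization, a subsequence converges to a non-zero element $f_\infty$ of this space.

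Passing to the limit in $ff_{xx}-f_x^2=-\frac12L'f^2$, we get $(\ln f_\infty)_{xx}=\kappa^2\sech^2\kappa x$ on an interval where $f_\infty\ne0$. Hence $f_\infty=Ce^{ax}\cosh\kappa x$. Both $a+\kappa$ and $a-\kappa$ must then belong to $\Lambda$, contrary to the choice of $\theta$. This proves (b).

\subsection{An example with two short-wave components}
The new soliton need not be very wide. Let $m=n=1$ and $\psi_1=1$, and take $k_1=-2$, $\omega_1=4$, $k_0=-1-i$, $\omega_0=4+i/2$ and $\alpha_0=\alpha_1=3$. Then $\nu_0=\nu_1=-9/2$, and
\begin{gather*}
f=1+\tfrac14e^{2w_1}+\tfrac12e^{2w_0}+2\,\mathrm{Re}\,\frac{e^{\eta_1+\eta_0^*}}{3-i},\qquad
S^{(1)}=\frac{3(e^{\eta_0}+e^{\eta_1})}{f},\\
w_1=-2(x+2y-2t),\qquad w_0=-(x+2y-4t).
\end{gather*}
Here $\theta=1/2$ and $\gamma=2$. As $t\to-\infty$ this is, up to $O(e^{2t})$, a single mixed soliton with bright amplitude $3$ and long-wave depth $8$, moving with the line $x+2y=2t$.

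As $t\to+\infty$, Result 2 shows that this soliton has disappeared. In its place there is a mixed soliton with bright amplitude $3/\sqrt2$ and depth $2$, moving with the line $x+2y=4t$. There is also a breather with $\mu=2/\sqrt5$, which stays along $x+2y=0$. The new soliton carries the whole bright power $2|\nu_{1R}|=9$.

\section{Conclusion}\label{concl}
We have determined when the mixed $M$-soliton solution of the (2+1)-dimensional multicomponent LSRI system is non-singular, and which waves it contains. The solution is non-singular exactly when $k_{jR}\nu_{jR}>0$ for every soliton. For general directions, it has $\mathrm{rank}\,K$ mixed solitons on each side of the collision. When the rank is full, the collision is composed of the pair collisions found in Ref.~\cite{kvl}. When it is not, breathers without a bright part appear, and the collision is inelastic even with a single bright component. The same resonance makes every non-resonant solution unstable, with a growth rate arbitrarily close to half the bright power of any chosen soliton.

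Our analysis does not cover the degenerate parameters excluded by (\ref{data}). These include coinciding wave numbers and purely dark solitons. The instability has been proved only for non-resonant solutions, and by means of particular exact perturbations. The long-time behaviour of a mixed soliton under a general perturbation remains open.

\end{document}
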